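\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{propositionC}{Proposition C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dd}{\,d}

\title{Self-dual plane curves and automorphisms of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Fedorov's description of the reflexive
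self-dual plane curves in characteristic different from $2$.
A self-duality of such a curve induces an automorphism of its
normalization. Using an invariant pencil of conics, we show that this
automorphism has finite even order unless the curve is a conic.
One odd power of it then gives the required normal form, in all these
characteristics at once, and the root of unity in the description can
be taken to have order a power of $2$. Fedorov's characterization of the
normalizations of self-dual curves follows with no normal form at all.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Notation and conventions}
The ground field $k$ has characteristic different from $2$. It is
algebraically closed except in Theorem~B and Section~3.
Both points and lines of $\Pp^2$ are written as column vectors, with
pairing $a\cdot b=a^Tb$. A matrix $A\in\GL_3(k)$ thus gives an
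isomorphism $A_*$ of $\Pp^2$ with the dual plane, called a
\emph{polarity} when $A$ is symmetric.

Let $C\subset\Pp^2$ be an irreducible curve other than a line.
The pairs formed by a smooth point of $C$ and the tangent line there
are dense in the \emph{conormal curve} of $C$, whose second projection
is the \emph{dual curve} $C^\vee$. The curve $C$ is \emph{reflexive}
if the conormal curves of $C$ and $C^\vee$ agree up to the order of
the factors, and \emph{self-dual} if $C^\vee=A_*(C)$ for some $A$.
If $X$ is a smooth projective curve and $f:X\to\Pp^2$ is birational
onto $C$, then $f^\vee:X\to C^\vee$ denotes the morphism taking a
general point $P$ to the tangent line at $f(P)$.
For $\sigma\in\Aut(X)$ and a rational function $g$ on $X$, or a vector
of such functions, we write $g^\sigma=g\circ\sigma$.

\subsection*{Main results}
Curves that a polarity carries to their duals were constructed by
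Appell \cite{appell} in 1894, and were studied further by Suchar
\cite{suchar} and Wear \cite{wear}, among others. Arnold
\cite[Problem~1994-17]{arnold} posed the problem of finding all
projectively self-dual curves. Fuchs and Tabachnikov \cite{ft} treated
polygons and real curves in the plane, and Chavez-Caliz \cite{chavez}
treated polygons in higher dimensions. For reflexive algebraic plane
curves a complete description was recently obtained by Fedorov
\cite{fedorov}. The aim of this note is to simplify its proof.

To state the description, put, for $h\in k^\times$,
\[
R_h(u,s)=(hu,-h^2s),\qquad
A_h=\begin{pmatrix}0&0&h^{-2}\\0&-h^{-1}&0\\1&0&0\end{pmatrix}.
\]
When $h$ has finite order $m$, define
$\psi_h:\{u\ne0\}\to\A^2_{U,V}$ by
\[
\psi_h(u,s)=
\begin{cases}
(u^m,\ s^2/u^4)&\text{for odd $m$},\\
(u^m,\ s/u^{m/2+2})&\text{for even $m$}.
\end{cases}
\]
Two rational functions $u,s$ with $\dd u\ne0$ on a smooth projective
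curve $X$ define a morphism
\begin{equation}\label{eq:f}
f=\bigl[1:u+\kappa:s+u\kappa+\tfrac12(u^2-\kappa^2)\bigr]:X\to\Pp^2,
\qquad \kappa=-\frac12\frac{\dd s}{\dd u}.
\end{equation}
For an irreducible curve $D\subset\A^2_{u,s}$ on which $\dd u\ne0$,
let $f_D$ be this morphism on the smooth projective model of $D$.

\begin{theoremA}[Fedorov]
For an irreducible curve $C\subset\Pp^2$ of degree at least two,
these three statements are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $C$ is reflexive and self-dual.
\item[\textup{(ii)}] $C$ is projectively equivalent to the image of
$f_D$, where $D$ is the reduced closure in $\A^2_{u,s}$ of
$\psi_h^{-1}(B\cap\{U\ne0\})$ for a root of unity $h$ and an
irreducible curve $B\subset\A^2_{U,V}$ meeting $\{U\ne0\}$, chosen so
that $D$ is irreducible and $\dd u\ne0$ on $D$.
\item[\textup{(ii$'$)}] $C$ is projectively equivalent to the image of
$f_D$, where $D\subset\A^2_{u,s}$ is an irreducible curve on which
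$\dd u\ne0$, and $R_h(D)=D$ for a root of unity $h$.
\end{enumerate}
For any $h$ and $D$ as in \textup{(ii)} or \textup{(ii$'$)}, the
morphism $f_D$ is birational onto its image $C'$, and
$(C')^\vee=(A_h)_*(C')$.
\end{theoremA}

Our proof shows in addition that the order of $h$ can always be taken
to be a power of $2$.

\begin{theoremB}[Fedorov]
Let $X$ be a smooth projective geometrically connected curve over an
arbitrary field $k$ of characteristic different from $2$. With all maps
defined over $k$, these three statements are equivalent.
\begin{enumerate}
\item $\Aut(X)$ has an element of order two.
\item $X$ is the normalization of a geometrically integral plane curve
of degree at least two that is reflexive and self-dual.
\item The same holds with a self-duality given by a polarity.
\end{enumerate}
Furthermore, each $\sigma\in\Aut(X)$ of order two satisfies
$f^\vee=\rho\circ f\circ\sigma$ for some polarity $\rho$ and some
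$f:X\to\Pp^2$ that is birational onto its image.
\end{theoremB}

We deduce both theorems from the following fact.

\begin{propositionC}
Let $f:X\to\Pp^2$ be the normalization of an irreducible curve $C$ of
degree at least three. If $f^\vee=A_*\circ f\circ\sigma$ with
$A\in\GL_3(k)$ and $\sigma\in\Aut(X)$, then $\sigma$ has finite even
order.
\end{propositionC}

The proof in \cite[\S2]{fedorov} begins by modifying $A$ until
$G=A^{-1}A^T$ is semisimple. In positive characteristic this is done
by taking a power of $G$, and in characteristic zero by an eigenvalue
analysis and interpolation of the powers of $G^2$ by a one-parameter
group. After $A$ is put in normal form, a further argument shows that
$h$ can be taken to be a root of unity. For Theorem~B the reduction is
repeated over the ground field, and an involution is found according
to the parity of $m$. Here Proposition~C, which needs no coordinates,
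replaces all of these steps. We also work entirely in the function
field, so the contact structure of the incidence threefold and the
quotient surfaces $\A^2/\langle R_h\rangle$ do not appear.

Several ingredients are borrowed. The change of variables in Section~2
and the computations made with it are Fedorov's. Passing to an odd
power, and bounding an order by means of an invariant function, also
occur in his proof. The difference is that our invariant function is
available \emph{before} any normal form is known. The last step in the
proof of Proposition~C adapts the end of the proof of
\cite[Proposition~2.5]{fedorov}. The operator $G$, and the normal form
of $A$ when $G$ has finite order, were used for polygons in \cite{ft}
and \cite[Lemmas~1 and~2]{chavez}. The pencil of conics preserved by
$G$ belongs to the classical theory of plane correlations. None of
these works is needed to follow the proofs below.

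Proposition~C and the normal form are established in Section~1,
Theorem~A in Section~2, and Theorem~B in Section~3.

\medskip
\noindent\textbf{AI usage.} This note was written by an AI model.

\section{Dualities and their orders}

In this section $f:X\to\Pp^2$ is the normalization of an irreducible
curve $C$ of degree at least two, and $F=k(X)$.

\subsection{The automorphism attached to a self-duality}
Write $f=[p]$ and $f^\vee=[\ell]$ with $p,\ell\in F^3$, and let $\sim$
denote equality up to a factor in $F^\times$. The ratios of the
coordinates of $p$ generate $F$, so their differentials do not all
vanish. Hence $\ell$ is, up to $\sim$, the only nonzero solution of
\begin{equation}\label{eq:tangent}
\ell\cdot p=0,\qquad \ell\cdot\dd p=0.
\end{equation}
We call a pair $(A,\sigma)\in\GL_3(k)\times\Aut(X)$ a \emph{duality}
if $f^\vee=A_*\circ f\circ\sigma$, that is, if $\ell\sim Ap^\sigma$.

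For $A\in\GL_3(k)$ put $\langle a,b\rangle=a^TAb$ and $G=A^{-1}A^T$.
Then
\begin{equation}\label{eq:G}
\langle a,b\rangle=\langle b,Ga\rangle=\langle Ga,Gb\rangle.
\end{equation}
The skew-symmetric $3\times3$ matrix $A^T-A$ is singular, so $G$ fixes
some nonzero vector $e\in k^3$.

\begin{lemma}\label{lem:duality}
The curve $C$ is reflexive and self-dual if and only if a duality
exists. If $(A,\sigma)$ is a duality, then $C^\vee=A_*(C)$ and
$p^{\sigma^2}\sim Gp$, and $(AG^{-j},\sigma^{2j+1})$ is a duality for
every $j\ge0$.
\end{lemma}

\begin{proof}
If $C$ is reflexive, its conormal curve projects birationally onto
$C^\vee$ as well as onto $C$. If also $C^\vee=A_*(C)$, then $f^\vee$
and $A_*\circ f$ are two normalizations of $C^\vee$, so they differ by
an automorphism of $X$.

Now let $(A,\sigma)$ be a duality. Then $f^\vee$ is birational onto
$C^\vee=A_*(C)$. Differentiating the first equation of
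\eqref{eq:tangent} and subtracting the second, we get
\[
p\cdot\ell=0,\qquad p\cdot\dd\ell=0.
\]
So $p$ is the tangent line to $C^\vee$ at $[\ell]$, and $C$ is
reflexive. Since $\ell\sim Ap^\sigma$, the same two equations can be
written as $(A^Tp)\cdot p^\sigma=0$ and $(A^Tp)\cdot\dd p^\sigma=0$.
Comparison with \eqref{eq:tangent} gives
$A^Tp\sim\ell^\sigma\sim Ap^{\sigma^2}$, that is,
$p^{\sigma^2}\sim Gp$. Therefore
$AG^{-j}p^{\sigma^{2j+1}}\sim Ap^\sigma\sim\ell$.
\end{proof}

\subsection{An invariant pencil of conics}

\begin{proof}[Proof of Proposition~C]
By \eqref{eq:G}, the quadratic form $q(a)=\langle a,a\rangle$ and the
nonzero linear form $\varphi(a)=\langle e,a\rangle$ are invariant under
$G$. Since $p^{\sigma^2}\sim Gp$, the function
\[
t=q(p)/\varphi(p)^2\in F
\]
is fixed by $\sigma^2$. If $t\notin k$, then $\sigma^2$ lies in the
finite group $\Aut(F/k(t))$.

If $t\in k$, then the quadratic form $q-t\varphi^2$ vanishes on $C$,
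so it is zero because $\deg C\ge3$. Polarizing it and using
\eqref{eq:G}, we find
\[
\langle b,(G+I)a\rangle=2t\,\varphi(a)\varphi(b)
\qquad(a,b\in k^3).
\]
The form $\varphi$ vanishes on the image of $G-I$, so $(G+I)(G-I)=0$.
Thus $p^{\sigma^4}\sim p$, and $\sigma^4=\id$ because $f$ is
birational. In both cases $\sigma$ has finite order.

If this order were odd, Lemma~\ref{lem:duality} would give a duality
of the form $(M,\id)$, and then $p^TMp=0$ by \eqref{eq:tangent}.
Since $\deg C\ge3$, the matrix $M$ would be skew-symmetric. This is
impossible for an invertible $3\times3$ matrix.
\end{proof}

\begin{remark}
Conics have to be excluded. For $p=(1,u,u^2/2)$ on $\Pp^1$, the pair
$(A_h,\,u\mapsto hu)$ is a duality for every $h\in k^\times$.
\end{remark}

\subsection{The normal form}

\begin{lemma}\label{lem:normal}
If $C$ is reflexive and self-dual, then in suitable homogeneous
coordinates it has a duality $(A_h,\sigma)$ in which the order of $h$
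is a power of $2$.
\end{lemma}

\begin{proof}
There is a duality $(A,\sigma)$ such that the order $N$ of $\sigma$ is
a power of $2$. For a conic, take its symmetric matrix and
$\sigma=\id$. Otherwise take any duality and pass to a suitable odd
power, using Proposition~C and Lemma~\ref{lem:duality}.

Now $G^Np\sim p$, so the irreducible curve $C$ lies in one
projectivized eigenspace of $G^N$. As $C$ is not a line, $G^N$ is
scalar, and $Ge=e$ gives $G^N=I$. In particular $G$ is diagonalizable.

The substitution $p=M\tilde p$ replaces $A$ by $M^TAM$, so it remains
to find a basis in which $\langle\,,\rangle$ has Gram matrix $A_h$.
If $G=I$, then $A$ is symmetric and hence congruent to $A_1$.
Otherwise let $e_0$ be an eigenvector of $G$ with eigenvalue
$\lambda\ne1$, and choose an eigenvector $e_2$ with
$\langle e_2,e_0\rangle=1$. By \eqref{eq:G} we have
$\langle e_0,e_2\rangle=\lambda$, the eigenvalue of $e_2$ is
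$\lambda^{-1}$, and
$\langle e_0,e_0\rangle=\langle e_2,e_2\rangle=0$.
Take $e_1\ne0$ with $\langle e_0,e_1\rangle=\langle e_2,e_1\rangle=0$.
Then $e_0,e_1,e_2$ is a basis, and \eqref{eq:G} gives
$\langle e_1,e_0\rangle=\langle e_1,e_2\rangle=0$. Hence
$\langle e_1,e_1\rangle\ne0$. Choose $h$ with $h^{-2}=\lambda$ and
scale $e_1$ so that $\langle e_1,e_1\rangle=-h^{-1}$.
The Gram matrix is then $A_h$, and $h^{2N}=1$.
\end{proof}

\section{Invariant affine curves and self-dual plane curves}

\subsection{A change of variables}
Let $X$ be a smooth projective curve with function field $F$.
Following \cite{fedorov}, we match triples $(u,s,\kappa)$ and $(x,z,v)$
of elements of $F$ by the invertible polynomial substitution
\begin{equation}\label{eq:change}
x=u+\kappa,\qquad v=u-\kappa,\qquad z-\tfrac12xv=s+u\kappa.
\end{equation}
In this notation the morphism \eqref{eq:f} is $[1:x:z]$.

\begin{lemma}\label{lem:change}
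\textup{(a)} We have $\dd z-v\dd x=\dd s+2\kappa\dd u$. If this form
vanishes while $\dd x\ne0$ and $\dd u\ne0$, then $k(x,z)=k(u,s)$.

\textup{(b)} For $\sigma\in\Aut(X)$ and $h\in k^\times$, the following
two systems are equivalent:
\begin{align}
x^\sigma&=hv,& v^\sigma&=hx,& z^\sigma&=h^2(xv-z);\label{eq:xvz}\\
u^\sigma&=hu,& \kappa^\sigma&=-h\kappa,& s^\sigma&=-h^2s.\label{eq:uks}
\end{align}
\end{lemma}

\begin{proof}
(a) The identity follows by differentiating \eqref{eq:change}.
If $\dd x\ne0$, then $\dd x$ spans the one-dimensional space
$\Omega_{k(x,z)/k}$, so $v=\dd z/\dd x$ lies in $k(x,z)$. Likewise
$\kappa\in k(u,s)$. Hence
$k(x,z)=k(x,z,v)=k(u,s,\kappa)=k(u,s)$.

(b) The first two equations of \eqref{eq:xvz} are equivalent to the
first two of \eqref{eq:uks}. When they hold, the third equation of
either system says that $w=z-\frac12xv=s+u\kappa$ satisfies
$w^\sigma=-h^2w$.
\end{proof}

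\subsection{The construction and its converse}

\begin{proposition}\label{prop:construction}
Suppose that $F=k(u,s)$ and $\dd u\ne0$, and that $u^\sigma=hu$ and
$s^\sigma=-h^2s$ for some $\sigma\in\Aut(X)$ and $h\in k^\times$.
Then the morphism \eqref{eq:f} is birational onto a reflexive
self-dual curve of degree at least two, and $(A_h,\sigma)$ is a
duality.
\end{proposition}

\begin{proof}
The function $\kappa=-\frac12\dd s/\dd u$ satisfies
$\kappa^\sigma=-h\kappa$. By Lemma~\ref{lem:change}, the system
\eqref{eq:xvz} holds and $\dd z=v\dd x$. Since $x^\sigma=hv$ and
$\dd x+\dd v=2\dd u\ne0$, both $\dd x$ and $\dd v$ are nonzero.
So $k(x,z)=F$, and $f$ is birational onto its image.
For $p=(1,x,z)$, the equations \eqref{eq:tangent} are solved by
$\ell=(xv-z,-v,1)$. As $v$ is nonconstant, the image is not a line.
Finally $\ell=A_hp^\sigma$ by \eqref{eq:xvz}, and
Lemma~\ref{lem:duality} applies.
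\end{proof}

\begin{proof}[Proof of Theorem~A]
Proposition~\ref{prop:construction}, with $\sigma$ induced by $R_h$,
proves (ii$'$)\,$\Rightarrow$\,(i) and the final assertion in the
situation (ii$'$).

\smallskip
(i)\,$\Rightarrow$\,(ii$'$).
Take coordinates and a duality $(A_h,\sigma)$ from
Lemma~\ref{lem:normal}. Write $p=(1,x,z)$, so that $F=k(x,z)$, and
define $v=h^{-1}x^\sigma$. Then
\[
\ell\sim A_hp^\sigma=(h^{-2}z^\sigma,-v,1),
\]
and \eqref{eq:tangent} becomes $z^\sigma=h^2(xv-z)$ and
$\dd z=v\dd x$. Here $G=\operatorname{diag}(h^{-2},1,h^2)$, so
$p^{\sigma^2}\sim Gp$ gives $x^{\sigma^2}=h^2x$, that is,
$v^\sigma=hx$. This proves \eqref{eq:xvz}.

Define $u,s,\kappa$ by \eqref{eq:change}. As $\dd x$ and
$\dd z=v\dd x$ span $\Omega_{F/k}$, we have
$\dd u+\dd\kappa=\dd x\ne0$. Replacing $(z,v,h)$ by $(-z,-v,-h)$
changes $C$ by a projective transformation, preserves \eqref{eq:xvz}
and $\dd z=v\dd x$, and interchanges $u$ and $\kappa$. So we may assume
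that $\dd u\ne0$. Lemma~\ref{lem:change} now gives
$\kappa=-\frac12\dd s/\dd u$, $F=k(u,s)$ and \eqref{eq:uks}.
The closure $D$ of the image of $(u,s):X\dashrightarrow\A^2$ is
therefore $R_h$-invariant and has smooth projective model $X$, and
$f_D=[1:x:z]$. The order of $h$ is still a power of $2$.

\smallskip
(ii)\,$\Leftrightarrow$\,(ii$'$).
We check that, for each $h$, the two statements describe the same
curves $D$. On $\{u\ne0\}$ use the coordinates $u$ and $\xi=s/u^2$.
Then $R_h(u,\xi)=(hu,-\xi)$, while $\psi_h$ is $(u^m,\xi^2)$ for odd
$m$ and $(u^m,\xi/u^{m/2})$ for even $m$. Thus $\psi_h$ is finite onto
$\{U\ne0\}$. Its fibre through $(u,\xi)$ consists of the points
$(h^ju,\pm\xi)$ in the first case, and of the points
$(h^ju,(-1)^j\xi)$ in the second. In both cases the fibre is an orbit
of $R_h$. So each $D$ in (ii) is $R_h$-invariant. Conversely, for $D$
as in (ii$'$), the set $D^\circ=D\cap\{u\ne0\}$ is dense in $D$ because
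$\dd u\ne0$, and it is a union of orbits. Hence $D^\circ$ is the full
preimage of the irreducible curve $\psi_h(D^\circ)$, which is closed
in $\{U\ne0\}$. Take for $B$ its closure in $\A^2_{U,V}$.
\end{proof}

\section{Involutions and normalizations}

\begin{proof}[Proof of Theorem~B]
Birationality, reflexivity, equality of morphisms and the order of an
automorphism can all be tested over an algebraic closure $\bar k$.
Clearly (3) implies (2).

\smallskip
(2)\,$\Rightarrow$\,(1).
Let $f:X\to C$ be the normalization, with $C^\vee=A_*(C)$.
If $C$ is a conic, then $X\simeq C$, and the orthogonal reflection in
an anisotropic vector of $k^3$ restricts to an automorphism of $C$ of
order two. Suppose that $\deg C\ge3$. The maps $f^\vee$ and
$A_*\circ f$ are birational onto $C^\vee$ and defined over $k$, so
$f^\vee=A_*\circ f\circ\sigma$ for an automorphism $\sigma$ defined
over $k$. By Proposition~C, applied over $\bar k$, the order of
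$\sigma$ is finite and even. Hence a power of $\sigma$ has order two.

\smallskip
(1)\,$\Rightarrow$\,(3) and the final assertion.
Let $\sigma$ have order two, and let $E$ be its fixed field in
$F=k(X)$. If $s_0\ne0$ and $s_0^\sigma=-s_0$, then $F=E\oplus Es_0$,
so the elements of $Es_0$ generate $F$ as a field. Since
$\Omega_{F/k}\ne0$, some $s\in Es_0$ has $\dd s\ne0$.
Then $F/k(s)$ is finite and separable, and hence so are $F/k(s^2)$ and
$E/k(s^2)$. By the primitive element theorem, $E=k(s^2,u)$ for some
$u$. If $\dd u=0$, replace $u$ by $u+s^2$. We now have
\[
F=E(s)=k(u,s),\qquad \dd u\ne0,\qquad u^\sigma=u,\qquad s^\sigma=-s.
\]
The morphism \eqref{eq:f} is defined over $k$, and its image is
geometrically integral because $X$ is. Apply
Proposition~\ref{prop:construction} over $\bar k$ with $h=1$.
It shows that $f$ is birational onto a reflexive curve of degree at
least two, and that $f^\vee=(A_1)_*\circ f\circ\sigma$.
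Since $A_1$ is symmetric, $(A_1)_*$ is a polarity.
\end{proof}

\end{document}
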